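\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\Supp{\mathop{\rm Supp}\nolimits}
\def\ord{\mathop{\rm ord}\nolimits}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\bA{{\mathbb A}}
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}

\begin{document}

\title[Slope rational connectedness does not specialise]{Orbifold slope rational connectedness\\ does not specialise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

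\begin{abstract}
Rational connectedness of projective manifolds is invariant under smooth deformation. We show that its orbifold version is not, whether it is defined by slopes or by rational curves. The failure occurs already for surfaces, and for every non-zero value of the boundary coefficient. We determine the klt orbifolds which arise as the slope rational quotient of a log-smooth limit of slope rationally connected pairs, and all the possible jumps of the dimension of this quotient. It follows that $\bA^1$-connectedness does not specialise in log-smooth families of affine threefolds. We also answer negatively Campana's question whether the orbifold base of a fibration is unique up to orbifold birational equivalence.
\end{abstract}

\section{Introduction}

Let $\cX\to T$ be a smooth family of complex projective manifolds over a connected base. If one fibre is rationally connected, then all of them are (\cite{KMM}). This is one of the basic properties of the notion. It is proved by letting a connecting rational curve break into a chain, and by smoothing this chain.

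For a smooth orbifold pair $(X,D)$, Campana introduced in \cite{Ca16}, building on \cite{CP}, the notion of \emph{slope rational connectedness} ($sRC$ for short): the orbifold tangent bundle has positive minimal slope for some movable class. He also constructed a \emph{slope rational quotient} $(X,D)\dashrightarrow (R,D_R)$, with $sRC$ fibres and $K_R+D_R$ pseudo-effective. We write
$$r(X,D):=\dim R.$$
Thus $r=0$ means that $(X,D)$ is $sRC$, and $r=\dim X$ means that $K_X+D$ is pseudo-effective.

Our purpose is to determine how canonical these objects are, first under deformation, and then under change of birational model. In both cases the answer differs from the one for $D=0$.

\medskip

We consider only \emph{log-smooth} families $(\cX,\cD)\to T$, in which $\cX$ and all the strata of the boundary are smooth and projective over $T$. The fibres are then diffeomorphic as pairs. Our first result is:

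\begin{theorem}\label{tsurf}
Let $c\in\,]0,1]$ be rational. There is a log-smooth family of orbifold surfaces $(X_t,D_t)$, over a Zariski neighbourhood of $0$ in $\bA^1$, such that $D_t$ is $c$ times a sum of disjoint smooth rational curves, and:
\begin{enumerate}
\item[{\rm 1.}] For $t\neq 0$, $(X_t,D_t)$ is orbifold birational to $(\bP^2,0)$. It is $sRC$, and any finite number of general points lie on a rational curve disjoint from $D_t$.
\item[{\rm 2.}] The slope rational quotient of $(X_0,D_0)$ is an orbifold curve of general type. Every $D_0$-rational curve, and every entire curve avoiding $D_0$, lies in a fibre of this quotient.
\end{enumerate}
\end{theorem}

In particular, orbifold rationality does not specialise either, in contrast with the theorem of Kontsevich and Tschinkel \cite{KT} for $D=0$.

This example belongs to a general phenomenon: the finite multiplicities of an orbifold base can increase in any prescribed way.

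\begin{theorem}\label{tjump}
Let $(Z,\Delta)$ be a smooth orbifold. Let $\Delta'\leq \Delta$ be any orbifold divisor having the same components of coefficient $1$ as $\Delta$. There are a log-smooth family $(\cX,\cD)\to T$, with $0\in T\subset\bA^1$ open, and a morphism $f:\cX\to Z$, such that:
\begin{enumerate}
\item[{\rm 1.}] Each $f_t:(X_t,D_t)\to Z$ is a neat fibration, with general orbifold fibre $(\bP^1,0)$.
\item[{\rm 2.}] Its orbifold base is $(Z,\Delta')$ for $t\neq 0$, and $(Z,\Delta)$ for $t=0$.
\item[{\rm 3.}] If $\Delta'=0$ and $Z$ is rationally connected, then for $t\neq 0$ any finite number of general points of $X_t$ lie on a rational curve disjoint from $D_t$.
\end{enumerate}
The coefficients of $\cD$ are among those of $\Delta$ and $\Delta'$.
\end{theorem}

This identifies the klt orbifolds which can appear in the limit.

\begin{corollary}\label{climit}
For a smooth klt orbifold $(Z,\Delta)$ of positive dimension, the following are equivalent:
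\begin{enumerate}
\item[{\rm 1.}] $Z$ is rationally connected, and $K_Z+\Delta$ is pseudo-effective.
\item[{\rm 2.}] $(Z,\Delta)$ is the base of a slope rational quotient of one fibre of a log-smooth family over a curve, all of whose other fibres are $sRC$.
\end{enumerate}
\end{corollary}

The behaviour of $r$ in families can be described completely.

\begin{theorem}\label{tsc}
Let $(\cX,\cD)\to T$ be a log-smooth family of relative dimension $n$, and put $r(t):=r(X_t,D_t)$.
\begin{enumerate}
\item[{\rm 1.}] The function $r$ is upper semicontinuous for the Zariski topology. In particular, being $sRC$ is an open condition.
\item[{\rm 2.}] If $r(t)=n$ for one $t$, then $r(t)=n$ for all $t$.
\item[{\rm 3.}] There is no other restriction on the jumps: for $0\leq a\leq b<n$, some family over a curve has $r(0)=b$, and $r(t)=a$ for $t\neq 0$.
\end{enumerate}
\end{theorem}

Assertion 2 is a theorem of Hacon, McKernan and Xu \cite{HMX}, and is included to complete the picture.

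The surfaces $X_t\setminus\Supp(D_t)$ above contain complete curves, but the failure persists for affine varieties. A variety is called \emph{$\bA^1$-connected} if two general points lie in the image of a morphism from $\bA^1$.

\begin{theorem}\label{taff}
There is a log-smooth family with reduced boundary, whose open parts $V_t$ are affine threefolds, such that $V_t$ is $\bA^1$-connected for $t\neq 0$, while every entire curve in $V_0$ lies in a fibre of a fixed non-constant morphism $V_0\to\bP^1$.
\end{theorem}

Our last result concerns birational models. The slope rational quotient is unique as a rational map. Campana asks whether its base is also unique as an orbifold, and more generally whether two neat models of one fibration have equivalent orbifold bases (\cite{Ca16}, Questions 7.2 and 2.20). Both answers are negative.\footnote{The uniqueness stated in \cite{Ca16}, Theorem 1.5, must therefore be read as in Theorem 7.1 of that text: it concerns the map, and not the divisor $D_R$.}

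\begin{theorem}\label{tbir}
{\rm 1.} There is a smooth orbifold threefold whose slope rational quotient has infinitely many neat models with pairwise non-equivalent orbifold bases. There is a klt one having two such models.

{\rm 2.} There is a projective threefold, with $D=0$, whose Iitaka fibration has infinitely many neat models with pairwise non-equivalent orbifold bases.
\end{theorem}

\medskip

Recent work on this subject concerns the existence of orbifold rational curves on a single pair. After \cite{LT}, Chen and Tseng proved the uniruledness criterion for standard coefficients and the rational connectedness of klt weak Fano orbifolds (\cite{CT1}, \cite{CT2}). Xu treated the smooth locus of klt Fano varieties (\cite{Xu}). We use none of these results, and we know of no earlier answer to the specialisation problem.

The ingredients of our examples are classical. Fibres which are multiple for the infimum of their multiplicities, but not for the gcd, were studied in \cite{Ca05}, and recently on open surfaces in \cite{BJ}. That spaces of symmetric differentials can jump under deformation is known from \cite{BO}. Our results concern the foundations of the theory, and the proofs are elementary. They give no progress on the conjectural density of entire curves or rational points on special varieties.

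\medskip

Here is the mechanism behind Theorem \ref{tjump}. The zero divisor of the function
$$z=u\,w^N(w-t)$$
has a reduced component $w=t$ when $t\neq 0$, and this component is absorbed by a multiple one when $t=0$. In a proper family of rational curves another reduced component must remain, here $u=0$, and we put it in the boundary. The component $w=0$, which takes part in the collision, stays out of the boundary. The family is therefore log-smooth, although the multiplicity of the fibre jumps.

\section{Orbifold morphisms and log-smooth families}

We work over $\bC$, with the notions of \cite{Ca16}, \S 2.

\subsection{Definitions}

A \emph{smooth orbifold} $(X,D)$ is a connected projective manifold with a divisor $D=\sum_F(1-\frac{1}{m_D(F)})F$ whose support has simple normal crossings (snc). The multiplicities $m_D(F)$ lie in $\bQ_{\geq 1}\cup\{\infty\}$. The orbifold is \emph{klt} if they are all finite.

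A morphism $f:X\to Z$, with image not contained in $\Supp(\Delta)$, is an \emph{orbifold morphism} $(X,D)\to(Z,\Delta)$ if
$$\ord_F(f^*E)\cdot m_D(F)\geq m_\Delta(E)$$
for every component $E$ of $\Delta$ and every component $F$ of $f^*E$. A birational orbifold morphism with $f_*D=\Delta$ will be called an \emph{elementary equivalence}. These generate the relation of \emph{orbifold birational equivalence}.

A \emph{$D$-rational curve} is an orbifold morphism $(\bP^1,D_C)\to(X,D)$, birational onto its image, with $\deg D_C<2$.

The \emph{orbifold base} of a fibration $f:(X,D)\to Z$ gives to a prime divisor $E\subset Z$ the multiplicity
\begin{equation}\label{ebase}
\min_{f(F)=E}\ \ord_F(f^*E)\cdot m_D(F).
\end{equation}

The fibrations which we construct are flat, and smooth outside an snc divisor $\Sigma\subset Z$ whose inverse image is snc and contains $\Supp(D)$. Such a fibration contracts no divisor to codimension $2$. It is thus an orbifold morphism to its orbifold base, and it is \emph{neat} in the sense of \cite{Ca16}, Definition 2.5.

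\begin{definition}
A \emph{log-smooth family} is a smooth projective morphism $\cX\to T$ with connected fibres, over a smooth connected quasi-projective variety, together with an orbifold divisor $\cD$ with snc support, all of whose strata are smooth over $T$.
\end{definition}

\subsection{Orbifold tensors}\label{stens}

Let $x_1,\dots,x_n$ be local coordinates in which $D=\sum_j c_j\{x_j=0\}$. The locally free sheaf $[\otimes^m]\Omega^1(X,D)$ has as a basis the tensors
$$\prod_j x_j^{-\lfloor n_jc_j\rfloor}\ dx_{i_1}\otimes\dots\otimes dx_{i_m},$$
where $n_j$ is the number of occurrences of $dx_j$. The same rule, applied to symmetric products of $m$ forms of degree $q$, defines a locally free subsheaf
$$\cS^{m,q}(X,D)\subset[\otimes^{mq}]\Omega^1(X,D).$$
These sheaves pull back under orbifold morphisms (\cite{Ca16}, \S 2.7, in particular Proposition 2.14 and Example 2.17). In a log-smooth family, relative coordinates define locally free sheaves on $\cX$ which restrict to them on each fibre.

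\subsection{The slope rational quotient}

We use the following results.

\begin{theorem}[\cite{Ca16}, Theorems 1.1 and 7.1]\label{tcam}
Let $(X,D)$ be a smooth orbifold.

{\rm 1.} It is $sRC$ if and only if, for each ample line bundle $A$, one has $H^0(X,[\otimes^m]\Omega^1(X,D)\otimes A)=0$ for all large $m$. The manifold $X$ is then rationally connected.

{\rm 2.} There are an elementary equivalence $g:(X',D')\to(X,D)$ and a fibration $\rho:(X',D')\to(R,D_R)$, which is an orbifold morphism to its smooth orbifold base, such that the general orbifold fibre of $\rho$ is $sRC$ and $K_R+D_R$ is pseudo-effective. These properties determine $X\dashrightarrow R$ up to birational equivalence of $R$.
\end{theorem}

\begin{lemma}\label{lfree}
If two general points of $X$ lie on a rational curve disjoint from $\Supp(D)$, then $X\setminus\Supp(D)$ contains a very free rational curve, and $(X,D)$ is $sRC$.
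\end{lemma}

\begin{proof}
These curves form countably many families, so one family has a dominant two-point evaluation map. By generic smoothness, its general member $h:\bP^1\to X$ has $h^*T_X$ ample (\cite{Ko}, II.3.10). Along such a curve, $[\otimes^m]\Omega^1(X,D)\otimes A$ equals $(\Omega_X^1)^{\otimes m}\otimes A$. It is a sum of negative line bundles as soon as $m>\deg h^*A$. The curves sweep out a dense subset of $X$, so Theorem \ref{tcam} applies.
\end{proof}

\section{A fibre whose multiplicity jumps}

Fix an integer $N\geq 1$.

\subsection{The local model}

Let $S_0:=\bA^1_z\times\bP^1_w$ and $B:=\{z=0\}$. Strict transforms of $B$ are still denoted by $B$, and are identified with $\bP^1_w$. For $1\leq k\leq N$, let $S_k\to S_{k-1}$ be the blow-up of the point $w=0$ of $B$, and let $G_k$ be its exceptional curve.

By induction, $S_k$ has a chart with coordinates $(u_k,w)$ in which
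$$z=u_kw^k,\qquad B=\{u_k=0\},\qquad G_k=\{w=0\},$$
and which meets no $G_j$ with $j<k$. On $S_N$ we thus have
$${\rm div}(z)=B+\sum_{k=1}^N kG_k.$$

Let $\widehat S$ be the blow-up of $S_N\times\bA^1_t$ along the section $\{u_N=0,\ w=t\}$, and let $\cE$ be its exceptional divisor. Let $\cB$ and $\cG_k$ be the strict transforms of $B\times\bA^1$ and $G_k\times\bA^1$. The fibre $\widehat S_t$ is the blow-up of $S_N$ at the point $w=t$ of $B$, with exceptional curve $E$.

\begin{lemma}\label{lloc}
{\rm 1.} The divisor $\cB+\cE+\sum_{k<N}\cG_k$ is snc. All its strata, and $\widehat S$ itself, are smooth over $\bA^1_t$.

{\rm 2.} On $\widehat S_t$, the divisor of $z$ has snc support, and
$${\rm div}(z)=B+\sum_{k=1}^N kG_k+
\begin{cases}E&\text{if }t\neq 0,\\ (N+1)E&\text{if }t=0.\end{cases}$$
\end{lemma}

\begin{proof}
The centre lies in $B\times\bA^1$, and is disjoint from $G_k\times\bA^1$ for $k<N$. Near the centre, the coordinates $(u_N,w-t)$ identify the family with the constant blow-up of a point on a smooth curve. This proves 1.

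The multiplicity of $E$ is the order of $z=u_Nw^N$ at the point $(0,t)$. This order is $1$ if $t\neq 0$, and $N+1$ if $t=0$. Blowing up a point of an snc curve preserves the snc property, which proves 2.
\end{proof}

Observe that $\cG_N$ is omitted in assertion 1. The curve $G_N$ meets $B$ for $t\neq 0$, and does not meet it for $t=0$.

\subsection{Globalisation}

Let $Z$ be a connected projective manifold with an snc divisor $\sum_{i\in I\sqcup J}\Delta_i$. For $i\in I$, choose multiplicities $1\leq m_i'\leq m_i\leq\infty$, and pairwise distinct points $c_i\in\bC$. Put
$$T:=\bA^1\setminus\{c_i-c_j:\ i\neq j\},\qquad \cY:=Z\times\bP^1_w\times T.$$

For $i\in I$, let $\cY_i\to\cY$ be the following sequence of blow-ups. Each centre is a divisor in the strict transform $\cB_i$ of $\Delta_i\times\bP^1\times T$, so that $\cB_i$ is unchanged at each step. We blow up $\{w=c_i\}\subset\cB_i$ successively $N$ times, obtaining $\cG_{i,1},\dots,\cG_{i,N}$. We then blow up $\{w=c_i+t\}\subset\cB_i$, obtaining $\cE_i$.

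The map $\cY_i\to\cY$ is an isomorphism outside
$$K_i:=\{(x,w,t):\ x\in\Delta_i,\ w\in\{c_i,c_i+t\}\}.$$
By the choice of $T$, the closed sets $K_i$ are pairwise disjoint. Let $\cX$ be the fibre product of the $\cY_i$ over $\cY$, and let $f:\cX\to Z$ be the projection. We keep the same names for the strict transforms of the above divisors, and we set
$$\cD:=\sum_{i\in I}\Big[\Big(1-\frac1{m_i}\Big)\Big(\cB_i+\sum_{k<N}\cG_{i,k}\Big)+\Big(1-\frac1{m_i'}\Big)\cE_i\Big]+\sum_{j\in J}f^*\Delta_j.$$

\begin{proposition}\label{pglob}
The family $(\cX,\cD)\to T$ is log-smooth. Each $f_t:(X_t,D_t)\to Z$ is flat and neat, with general orbifold fibre $(\bP^1,0)$. Its orbifold base is supported on $\sum\Delta_i$. It has multiplicity $\infty$ along $\Delta_j$ for $j\in J$. Along $\Delta_i$, for $i\in I$, its multiplicity is
$$\min(m_i',N)\quad\text{if }t\neq 0,\qquad\qquad \min(m_i,N)\quad\text{if }t=0.$$
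\end{proposition}

\begin{proof}
A small neighbourhood of a point of $\cY$ meets at most one of the sets $K_i$. If it meets none, the local assertions below are clear.

Otherwise, choose local coordinates on $Z$ adapted to the snc divisor, with $\Delta_i=\{z=0\}$, and translate $w$ by $c_i$. Over this neighbourhood, $\cX$ is an open subset of $\widehat S\times P$, where $P$ is the polydisc of the remaining coordinates, and $f=(z,{\rm id}_P)$. For $l\neq i$, the divisor $f^*\Delta_l$ is there either empty or a coordinate hyperplane of $P$. If $l\in I$, it coincides there with $\cB_l$.

Lemma \ref{lloc} now shows that the family is log-smooth, and that the inverse image of $\sum\Delta_i$ in $X_t$ is snc. The fibres of $f_t$ are curves, so $f_t$ is flat. It is the trivial $\bP^1$-bundle outside $\sum\Delta_i$.

It remains to compute (\ref{ebase}) along $\Delta_i$, for $i\in I$. The component $B_i$ contributes $m_i$. The components $G_{i,k}$ with $k<N$ contribute $km_i\geq m_i$, and $G_{i,N}$ contributes $N$. Finally, $E_i$ contributes $m_i'$ if $t\neq 0$, and $(N+1)m_i'>N$ if $t=0$. Since $m_i'\leq m_i$, this gives the stated values.
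\end{proof}

\subsection{Lifting rational curves}

\begin{proposition}\label{plift}
Assume that $Z$ is rationally connected, that $J=\emptyset$, and that $m_i'=1$ for all $i$. For $t\neq 0$, any finite number of general points of $X_t$ lie on a rational curve disjoint from $D_t$. In particular, $(X_t,D_t)$ is $sRC$.
\end{proposition}

\begin{proof}
Let $(x_1,w_1),\dots,(x_l,w_l)$ be general points of $Z\times\bP^1$. A general member of a sufficiently positive family of very free curves passes through $l$ general points, is transversal to each $\Delta_i$, and avoids the intersections $\Delta_i\cap\Delta_j$ (\cite{Ko}, II.3 and IV.3.9). Let $\varphi:\bP^1\to Z$ be such a curve, with $\varphi(a_\nu)=x_\nu$ for distinct points $a_\nu$.

By interpolation, there is a rational function $\psi$ on $\bP^1$ with $\psi(a_\nu)=w_\nu$, and with $\psi=c_i+t$ on $\varphi^{-1}(\Delta_i)$ for each $i$. Let $h:\bP^1\to X_t$ be the lift of $(\varphi,\psi)$.

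Let $a\in\varphi^{-1}(\Delta_i)$. Then $h(a)$ lies over $\Delta_i\times\{c_i+t\}$, and hence on $E_i$. Since $h^*f_t^*\Delta_i=\varphi^*\Delta_i$ has order $1$ at $a$, the point $h(a)$ lies on no other component of $f_t^*\Delta_i$. It lies over no other $\Delta_j$ either. As $E_i$ is not in $D_t$, the curve $h$ avoids $\Supp(D_t)$. We conclude by Lemma \ref{lfree}.
\end{proof}

\section{Proof of Theorems \ref{tsurf} and \ref{tjump}}

\begin{proof}[Proof of Theorem \ref{tjump}]
Let $J$ index the components of $\Delta$ of coefficient $1$, and let $I$ index the others. For $i\in I$, let $m_i$ and $m_i'$ be the multiplicities of $\Delta_i$ in $\Delta$ and in $\Delta'$. Choose $N\geq\max_{i\in I}m_i$, and apply Propositions \ref{pglob} and \ref{plift}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{climit}]
Assume 1, and apply Theorem \ref{tjump} with $\Delta'=0$. The fibres over $t\neq 0$ are $sRC$. By Theorem \ref{tcam}, the map $f_0:(X_0,D_0)\to(Z,\Delta)$ is a slope rational quotient.

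Assume 2. Then $K_Z+\Delta$ is pseudo-effective by definition. The manifolds underlying the $sRC$ fibres are rationally connected. By \cite{KMM}, so is the remaining fibre, and therefore so is $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tsurf}]
Take $Z=\bP^1$ with $s$ marked points $z_1,\dots,z_s$, where $s\cdot\min(c,\frac12)>2$. In particular $s\geq 5$. Take $J=\emptyset$, $N=2$, $m_i'=1$ and $m_i=(1-c)^{-1}$. Then
$$D_t=c\sum_{i=1}^s(B_i+G_{i,1}).$$
These $2s$ rational curves are pairwise disjoint, with $B_i^2=-3$ and $G_{i,1}^2=-2$.

Let $t\neq 0$. In each singular fibre we can contract successively the $(-1)$-curves $G_{i,2}$, $G_{i,1}$ and $B_i$, leaving only $E_i$. This gives a birational morphism to a Hirzebruch surface $\mathbb F$, which contracts all of $D_t$. It is thus an elementary equivalence $(X_t,D_t)\to(\mathbb F,0)$. The orbifold $(\mathbb F,0)$ is equivalent to $(\bP^2,0)$ by ordinary blow-ups. The rest of assertion 1 is Proposition \ref{plift}.

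For $t=0$, the orbifold base is $(\bP^1,\Delta)$, with $\Delta=\min(c,\frac12)\sum z_i$. Thus $\deg(K_{\bP^1}+\Delta)>0$, and $f_0$ is the slope rational quotient.

Let $h:(\bP^1,D_C)\to(X_0,D_0)$ be an orbifold morphism such that $f_0\circ h$ has degree $d>0$. Then $f_0\circ h$ is an orbifold morphism to $(\bP^1,\Delta)$. The Riemann--Hurwitz formula gives
$$\deg(K_{\bP^1}+D_C)\geq d\cdot\deg(K_{\bP^1}+\Delta)>0.$$
So $h$ is not a $D_0$-rational curve.

Finally, let $h:\bC\to X_0\setminus\Supp(D_0)$ be holomorphic. Over $z_i$ it can meet only $G_{i,2}$ and $E_i$, which have multiplicities $2$ and $3$. The meromorphic function $f_0\circ h$ therefore takes each of the values $z_i$ only with multiplicity at least $2$. By Nevanlinna's second main theorem, a non-constant meromorphic function on $\bC$ has at most four such values. Hence $f_0\circ h$ is constant.
\end{proof}

\begin{remark}\label{rtop}
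{\rm For $t\neq 0$, the surface $U_t:=X_t\setminus\Supp(D_t)$ is the complement of a finite set in $\mathbb F$, and is thus simply connected. So is $U_0$, which is diffeomorphic to it. The multiple fibres of $U_0\to\bP^1$ have minimal multiplicity $2$, but the gcd of their multiplicities is $1$.

Contracting the curves $B_i$ and $G_{i,1}$ gives klt surfaces with the same singularities for every $t$. Their smooth loci are rationally connected exactly when $t\neq 0$.}
\end{remark}

\section{Semicontinuity of the slope rational quotient}

We first express $r(X,D)$ in terms of orbifold tensors, with a twist which is uniform in families.

\begin{proposition}\label{ptens}
Let $(X,D)$ be a smooth orbifold of dimension $n$, and put $r:=r(X,D)$. Let $H$ be very ample, and put $A:=K_X+(n+2)H$.

{\rm 1.} $H^0(X,\cS^{m,r}(X,D)\otimes A)\neq 0$ for every $m>0$ such that $mD$ is integral.

{\rm 2.} If $q>r$, then $H^0(X,\cS^{m,q}(X,D)\otimes A)=0$ for all large $m$.
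\end{proposition}

\begin{proof}
Let $g$ and $\rho$ be as in Theorem \ref{tcam}.

1. Let $\omega$ be a non-zero rational $r$-form on $X$. At the general point of a prime divisor $F=\{x_1=0\}$, of coefficient $c$ in $D$, write $\omega=dx_1\wedge\alpha+\beta$ with $\alpha,\beta$ not involving $dx_1$. Put
$$o_F(\omega):=\min(\ord_F\alpha+c,\ \ord_F\beta),\qquad L(\omega):=\sum_Fo_F(\omega)F.$$
Expanding $\omega^m$ in the basis of \S\ref{stens} shows that, for a rational function $\varphi$, the tensor $\varphi\,\omega^m$ is a section of $\cS^{m,r}(X,D)$ exactly where ${\rm div}(\varphi)+mL(\omega)\geq 0$. When $mD$ is integral, we thus have an inclusion
$$\cO_X(mL(\omega))\subset\cS^{m,r}(X,D).$$

Take for $\omega$ the pull-back of a rational form of top degree on $R$, and let $K_R$ be the divisor of that form. Define $L'(\omega)$ on $(X',D')$ in the same way. Since $\rho$ is an orbifold morphism, $L'(\omega)\geq\rho^*(K_R+D_R)$. Hence $L(\omega)=g_*L'(\omega)$ is pseudo-effective.

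For any big line bundle $M$, Nadel vanishing and Castelnuovo--Mumford regularity show that $K_X+(n+1)H+M$ has a non-zero section (\cite{La}, Corollary 11.2.13). We apply this to $M=mL(\omega)+H$.

2. Sections pull back to $(X',D')$. Let $(Y,D_Y)$ be a general orbifold fibre of $\rho$. Its conormal bundle is trivial of rank $r$. Near each of its points there are coordinates in which $\rho$ is a projection and $D'$ involves only the fibre coordinates.

Filter $[\otimes^{mq}]\Omega^1(X',D')_{|Y}$ by the number $l$ of conormal factors. The $l$-th graded piece is a direct sum of copies of $[\otimes^{mq-l}]\Omega^1(Y,D_Y)$. A non-zero $q$-form has at most $r$ conormal factors. So the leading term of a non-zero section of $\cS^{m,q}(X',D')_{|Y}$ has $l\leq mr$, and then $mq-l\geq m$.

Now $(Y,D_Y)$ is $sRC$, and $g^*A_{|Y}$ embeds in an ample line bundle. By Theorem \ref{tcam}, there is therefore an integer $m_Y$ such that $\cS^{m,q}(X',D')\otimes g^*A$ has no non-zero section on $Y$ for $m\geq m_Y$. Since $\bC$ is uncountable, one value of $m_Y$ works for a Zariski dense set of fibres. This proves the assertion.
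\end{proof}

\begin{proof}[Proof of Theorem \ref{tsc}]
1. Let $H$ be relatively very ample, and put $A:=K_{\cX/T}+(n+2)H$. Let $T_q$ be the set of those $t$ for which
$$H^0(X_t,\cS^{m,q}(X_t,D_t)\otimes A_t)\neq 0$$
for all $m>0$ making $m\cD$ integral. By semicontinuity of cohomology, $T_q$ is Zariski closed. By Proposition \ref{ptens}, $t$ belongs to $T_{r(t)}$, and to no $T_q$ with $q>r(t)$. Hence
$$\{t:\ r(t)\geq p\}=\bigcup_{q=p}^nT_q$$
is closed.

2. In a log-smooth family, the numerical dimension $\kappa_\sigma(K_{X_t}+D_t)$ is independent of $t$ (\cite{HMX}, Theorem 1.8(2)). So is, in particular, the pseudo-effectivity of $K_{X_t}+D_t$.

3. Let $W$ be an abelian variety of dimension $a$. If $a=b$, take the constant family with fibre $W\times\bP^{n-a}$.

If $a<b$, apply Theorem \ref{tjump} with $Z=\bP^{b-a}$ and $\Delta'=0$, where $\Delta$ is one half of a smooth hypersurface of degree greater than $2(b-a+1)$. Take the product of the resulting family with $W\times\bP^{n-b-1}$. For $t\neq 0$, the projection to $W$ has $sRC$ fibres by Lemma \ref{lfree}, and its orbifold base is $(W,0)$. For $t=0$, the projection to $W\times Z$ has fibres $\bP^1\times\bP^{n-b-1}$ disjoint from the boundary, and its orbifold base $W\times(Z,\Delta)$ has a nef canonical divisor. These two projections are thus the slope rational quotients.
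\end{proof}

\section{Affine threefolds}

\begin{proof}[Proof of Theorem \ref{taff}]
Start from the family of Theorem \ref{tsurf}, with $c=1$. Choose a pencil of relatively very ample divisors whose restriction to $X_0$ is general. After shrinking $T$ around $0$, its base locus is finite and \'etale over $T$, and is disjoint from $\cD$. Blow it up to get $\cX'$, with a morphism $g:\cX'\to\bP^1$. Let $\cD'$ be the sum of $\cD$ and the exceptional divisor, and put $U_t':=X_t'\setminus D_t'$.

The graph $\Gamma$ of $g$ is a section of $\cX'\times\bP^1\to\cX'$. Therefore $(\cX'\times\bP^1,\ \cD'\times\bP^1+\Gamma)$ is a log-smooth family. Its open parts are
$$V_t=U_t'\times_{\bP^1}Q,\qquad Q:=(\bP^1\times\bP^1)\setminus\text{diagonal}.$$

The morphism $g:U_t'\to\bP^1$ is affine. Indeed, the inverse image of the complement of a point is $X_t\setminus(C\cup D_t)$, where $C$ is a member of the pencil. This is the complement of a Cartier divisor in the affine surface $X_t\setminus C$. Hence $V_t\to Q$ is affine. Since $Q$ is an affine quadric, $V_t$ is affine.

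Let $t\neq 0$. The surface $U_t'$ is $X_t\setminus D_t$ minus a finite set. A general deformation of a very free rational curve in $X_t\setminus D_t$ avoids this set (\cite{Ko}, II.3.7). So two general points of $U_t'$ lie in the image of a morphism $\bA^1\to U_t'$. The affine line bundle $V_t\to U_t'$ becomes trivial on $\bA^1$, so this morphism lifts with prescribed values at the two points. Thus $V_t$ is $\bA^1$-connected.

An entire curve in $V_0$ projects to $X_0\setminus D_0$. By Theorem \ref{tsurf}, it lies in a fibre of $V_0\to X_0\to\bP^1$.
\end{proof}

\section{Birational equivalence of orbifold bases}

We need an invariant of orbifold birational equivalence.

\begin{lemma}\label{lmin}
Let $S$ be a smooth projective surface with $K_S$ nef. If two smooth orbifolds $(S,\Delta_1)$ and $(S,\Delta_2)$ are orbifold birational, then an automorphism of $S$ sends $\Delta_1$ to $\Delta_2$.
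\end{lemma}

\begin{proof}
Every birational map from a smooth projective surface to $S$ is a morphism. Hence all the surfaces in a chain of elementary equivalences starting from $(S,\Delta_1)$ map compatibly to $S$. The direct image of the orbifold divisor on $S$ is the same for both ends of an elementary equivalence, so it is always $\Delta_1$. The last surface of the chain is $S$, and the resulting map $S\to S$ is an automorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tbir}]
1. Let $W$ be an abelian surface, and let $S$ be its Kummer surface, with exceptional curves $C_1,\dots,C_{16}$. The involution $(a,w)\mapsto(-a,-w)$ of $W\times\bP^1$ has $32$ fixed points. Let $X$ be the quotient of the blow-up of $W\times\bP^1$ at these points. It is smooth, and contains $32$ disjoint planes $P_j^0,P_j^\infty$. Let $P$ be their sum, and put $D:=(1-\frac1M)P$, where $M$ is a positive integer or $\infty$.

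Let $\Gamma_j\subset X$ be the strict transform of the curve lying over the $j$-th point of order dividing $2$ in $W$. Let $g:X'\to X$ be the blow-up of the $\Gamma_j$, with exceptional divisors $F_j$. We claim that $X'\dashrightarrow S$ is a flat morphism $f$, smooth outside $\sum C_j$, and that
\begin{equation}\label{ekum}
f^*C_j=P_j^0+2F_j+P_j^\infty,
\end{equation}
with snc support.

Take linear coordinates $(x,y)$ on $W$ centred at the $j$-th point. Up to exchanging $x$ and $y$, a chart of $S$ is $(x^2,y/x)$, and $C_j$ is defined there by the first coordinate. Up to the same exchange and to $w\mapsto 1/w$, two charts of $X$ have to be considered.

In the chart $(x^2,y/x,w/x)$, the map $f$ is the projection to the first two coordinates, and $P_j^0$ is defined by the first one.

In the chart $(\xi,\eta,p)=(x/w,y/w,w^2)$, we have $P_j^0=\{p=0\}$ and $\Gamma_j=\{\xi=\eta=0\}$. In particular $\Gamma_j$ is smooth and transversal to $P$. On the blow-up, with coordinates $(\xi,\lambda=\eta/\xi,p)$, we have $F_j=\{\xi=0\}$ and
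$$f=(p\,\xi^2,\lambda).$$
This proves the claim.

For any integer $k\geq 1$, put
$$D_k':=\Big(1-\frac1M\Big)g^*P+\Big(1-\frac1k\Big)\sum_jF_j.$$
No $\Gamma_j$ is contained in $P$, so $g^*P$ is the strict transform of $P$. Hence $g:(X',D_k')\to(X,D)$ is an elementary equivalence for every $k$. By (\ref{ebase}) and (\ref{ekum}), the orbifold base of the neat fibration $f:(X',D_k')\to S$ is
$$\Big(S,\ \Big(1-\frac1{\min(2k,M)}\Big)\sum_jC_j\Big).$$
Its canonical divisor is effective, and the general orbifold fibre of $f$ is $(\bP^1,0)$. Each of these fibrations is thus a slope rational quotient of $(X,D)$.

By Lemma \ref{lmin}, different values of $\min(2k,M)$ give non-equivalent bases. For $M=\infty$ we obtain infinitely many. For $M=4$ the pair $(X,D)$ is klt, and $k=1,2$ give two.

2. Let $C$ be a curve of genus $2$, and let $\iota$ be the diagonal hyperelliptic involution of $Y:=C\times C$. The minimal resolution $S$ of $Y/\iota$ has $K_S$ nef and big. Let $C_1,\dots,C_{36}$ be its exceptional curves. Let $\tau$ be a translation of order $2$ of an elliptic curve $E$, and put
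$$X:=(Y\times E)/(\iota,\tau).$$
The action is free, so $X$ is smooth, and $X\dashrightarrow S$ is its Iitaka fibration.

Let $\widetilde Y$ be the blow-up of the fixed points of $\iota$. Then $X':=(\widetilde Y\times E)/(\iota,\tau)$ is the blow-up of $X$ along $36$ disjoint elliptic curves, with exceptional divisors $F_j$. The morphism $f:X'\to S$ is flat, is smooth outside $\sum C_j$, and satisfies $f^*C_j=2F_j$.

For each $k\geq 1$, the map $(X',(1-\frac1k)\sum F_j)\to(X,0)$ is an elementary equivalence. The corresponding orbifold base of $f$ is $(S,(1-\frac1{2k})\sum C_j)$. These bases are pairwise non-equivalent by Lemma \ref{lmin}.
\end{proof}

\begin{remark}
{\rm The bases above differ along curves which are contractible, but not to smooth points. This is consistent with the invariance of the global orbifold tensors of the base (\cite{Ca16}, Theorem 2.21). An equivalence relation for which the base is unique cannot therefore be generated by morphisms of smooth orbifolds in the sense used here.}
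\end{remark}

\section{Some questions}

We do not know whether specialisation holds under a positivity assumption.

\begin{question}
In a log-smooth family whose general fibre is a klt Fano orbifold, is every fibre $sRC$?
\end{question}

For integral multiplicities, replacing the minimum by the gcd in (\ref{ebase}) defines the \emph{classical} orbifold base. In the example of Remark \ref{rtop} it does not jump.

\begin{question}
Consider a log-smooth family with integral multiplicities whose general fibre is $sRC$. Can a special fibre have a neat fibration onto a positive-dimensional classical orbifold base with pseudo-effective canonical divisor?
\end{question}

\end{document}
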